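\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\fb{\mathbf{f}}
\def\nb{\mathbf{n}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\curl{\operatorname{curl}}
\def\dv{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Stable finite time blow-up for the three dimensional Cahn-Hilliard-Stokes-Darcy system in a heterogeneous porous medium}
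\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Cahn-Hilliard-Stokes-Darcy system for two incompressible fluids with matched density, constant viscosity and constant mobility in a three dimensional karstic geometry. We construct a time independent scalar permeability, bounded between two positive constants and smooth except at one point, for which solutions with smooth data and no forcing become discontinuous in finite time. The blow-up has the self-similar rate, persists under perturbations of the datum and of the permeability, and occurs for a set of data that is dense in the energy space. The same holds for the Cahn-Hilliard-Darcy system.
\end{abstract}

\section{Introduction}

A karst aquifer consists of open conduits embedded in a porous rock whose permeability may vary over many orders of magnitude. A diffuse-interface model for two immiscible fluids in such a medium was derived by Han, Sun and Wang \cite{HSW}. Han, Wang and Wu \cite{HWW} proved that it has global finite energy weak solutions for every measurable permeability bounded between two positive constants, and that these agree with a regular solution as long as one exists. They left aside the existence of strong solutions. The purpose of this paper is to show that in three dimensions, under their hypotheses, regular solutions can cease to exist.

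We use the geometry of \cite{HWW}. A bounded connected domain $\Omega\subset\R^3$ of class $C^{2,1}$ is divided into two Lipschitz domains, the conduit $\Omega_c$ and the porous matrix $\Omega_m$. Their common boundary is $\Gamma_{cm}$, with unit normal $\nb_{cm}$ pointing into $\Omega_m$ and orthonormal tangents $\boldsymbol\tau_1,\boldsymbol\tau_2$. The remaining parts of their boundaries are $\Gamma_c$ and $\Gamma_m$. These three surfaces have Lipschitz boundaries, and $\Gamma_m,\Gamma_{cm}$ have positive area. We also allow $\Omega_c=\emptyset$, which gives the Cahn-Hilliard-Darcy system. The origin is an arbitrary point of $\Omega_m$.

\medskip
\textbf{Governing PDE system}. The velocity $\ub$, with restrictions $\ub_c,\ub_m$, the pressures $P_c,P_m$ and the phase function $\vp$ satisfy
\begin{align}
&\varpi\partial_t\ub_c=\nabla\cdot\mathbb T+\mu\nabla\vp,\qquad \nabla\cdot\ub_c=0,&&\text{in }\Omega_c,\label{S1}\\
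&\ub_m=-\kappa(x)(\nabla P_m-\mu\nabla\vp),\qquad\nabla\cdot\ub_m=0,&&\text{in }\Omega_m,\\
&\partial_t\vp+\ub\cdot\nabla\vp=\Delta\mu,\qquad\mu=-\Delta\vp+\vp^3-\vp,&&\text{in }\Omega.
\end{align}
Here $\varpi\ge0$, $\mathbb T=2\mathbb D(\ub_c)-P_c\mathbb I$, $\mathbb D$ is the symmetric gradient, and $\kappa$ is the permeability. Viscosity, mobility and capillary width are constants, which we have set equal to one.

\medskip
\textbf{Initial and boundary conditions}. We prescribe $\vp|_{t=0}=\vp_0$ and, if $\varpi>0$, also $\ub_c|_{t=0}=\ub_0$. On the outer boundary,
\begin{equation}
\ub_c=\mathbf 0\ \text{ on }\Gamma_c,\qquad\ub_m\cdot\nb=0\ \text{ on }\Gamma_m,\qquad\partial_{\nb}\vp=\partial_{\nb}\mu=0\ \text{ on }\partial\Omega.
\end{equation}

\textbf{Interface conditions on $\Gamma_{cm}$}. With a constant $\alpha_{BJSJ}>0$,
\begin{equation}\label{S5}
(\ub_c-\ub_m)\cdot\nb_{cm}=0,\qquad-\nb_{cm}\cdot\mathbb T\nb_{cm}=P_m,\qquad
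-\boldsymbol\tau_i\cdot\mathbb T\nb_{cm}=\frac{\alpha_{BJSJ}}{\sqrt{3\kappa}}\,\boldsymbol\tau_i\cdot\ub_c .
\end{equation}
We refer to \eqref{S1}--\eqref{S5} as the CHSD system.

\medskip
Strong solutions have mostly been studied for the Cahn-Hilliard-Darcy (or Hele-Shaw) system in a homogeneous medium. They exist globally in two dimensions and locally in three, where blow-up criteria are available \cite{WZ,LTZ}. In three dimensions they are global for small P\'eclet number or near a local minimizer of the energy \cite{WW}; see \cite{GGW,Gi} for singular potentials. Grasselli, Ouyang and Wu \cite{GOW} recently obtained global strong solutions for large three dimensional data after adding a Forchheimer drag, and they point out that the question is open for the linear Darcy law. The obstacle is that the energy is supercritical for the scaling $\vp(x,t)\mapsto\vp(rx,r^4t)$.

Our main result, Theorem \ref{main}, shows that global regularity fails in the class of media considered in \cite{HWW}. To our knowledge it is the first example of a singularity developing from smooth data for the binary system with constant mobility and viscosity. We stress that the permeability is specially constructed, has a very large (finite) contrast, and is discontinuous at the singular point, as are the coefficients in De Giorgi's elliptic example \cite{DG}. The case of constant $\kappa$ is not settled here.

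The proof has four ingredients.
\begin{itemize}
\item[(a)] There is a bounded, nonconstant, backward self-similar solution of $\partial_t\psi+\Delta^2\psi+\ub\cdot\nabla\psi=0$ with a divergence free drift of critical size. This uses the absence of a maximum principle; compare \cite{SSSZ} for second order equations. The solution can be stabilized by letting $\ub$ depend on $\psi$.
\item[(b)] This feedback is approximated by a network of circuits, repeated at all dyadic scales. Each circuit is driven by the capillary force and has a resistance that is quadratic in $\nabla\psi$. The power comes from the gradients left behind by the collapse.
\item[(c)] The Cahn-Hilliard equation produces such resistances by itself. A rapidly oscillating shear flow creates a small ripple in $\psi$, whose capillary force opposes the shear. The network thus reduces to a linear law $\ub=\cR(-\Delta\psi\nabla\psi)$ with a fixed nonnegative nonlocal operator $\cR$.
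\item[(d)] The operator $\cR$ is a limit of true Darcy operators, in which each circuit is one long closed channel in an almost impermeable rock.
\end{itemize}
The idea of producing a supercritical blow-up with a self-similar circuit is due to Tao \cite{Tao}, who used it for an averaged Navier-Stokes equation. In our case the nonlinearity is unchanged and the circuit is built into the medium. That thin conducting fibers create nonlocal effects in three dimensions is known from homogenization theory, see Bellieud and Bouchitt\'e \cite{BB} and especially Camar-Eddine and Seppecher \cite{CS}; the representation of solenoidal fields by curves goes back to Smirnov \cite{Sm}. We prove the statement needed for (d) directly.

The paper is arranged as follows. Section 2 contains the notation, the local theory and the main results. Section 3 treats (a) and (b), Section 4 treats (c), and Section 5 treats (d). The main theorem is proved in Section 6.

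\section{Preliminaries and Main Results}

\subsection{Functional spaces}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, adding a subscript $c$ or $m$ for the subdomains. The ball of radius $r$ about the origin is $B_r$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Let $A$ be the Neumann realization of $-\Delta$ in $L^2(\Omega)$ and $H^3_N=D(A^{3/2})=\{w\in H^3(\Omega):\partial_\nb w=0\}$. Elliptic regularity gives
\begin{equation}\label{ell}
\|\nabla w\|_{H^1(\Omega)}\le C\|Aw\|,\qquad\|\nabla w\|_{H^2(\Omega)}\le C\|A^{3/2}w\|.
\end{equation}
Let $\mathbf H_{c,\rm div}$ be the space of divergence free fields in $\mathbf H^1(\Omega_c)$ that vanish on $\Gamma_c$, and
$$\mathbf Z=\{\vb\in\mathbf L^2(\Omega):\ \vb_c\in\mathbf H_{c,\rm div},\ (\vb,\nabla q)=0\ \ \forall q\in H^1(\Omega)\},$$
with norm $\|\vb_c\|_{H^1}+\|\vb_m\|$.

On $\R^3$ we set $\jb y=1+|y|$ and $\cD=C_c^\infty(\R^3\setminus\{0\};\R^3)$. The capillary force and its power on a field $\vb\in\curl\cD$ are
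\begin{equation}\label{power}
\fb[\psi]=-\Delta\psi\nabla\psi,\qquad\cP(\vb,\psi)=(\vb,\fb[\psi])=\int\nabla\vb:\nabla\psi\otimes\nabla\psi\,dx.
\end{equation}
With $S(\tau)=\exp(-\tau\Delta^2)$ we define
\begin{gather*}
\|e\|_X=\max\big\{\|\jb y\nabla e\|_\infty,\ \|\jb y^{3/2}\nabla^2e\|_\infty\big\},\qquad
\|h\|_\cH=\big\||y|^{1/2}\jb yh\big\|_\infty,\\
\|h\|_*=\sup_{0<\tau\le4}\ \max_{k=1,2}\ \tau^{7/8}\big\|\jb y^{3/2}\nabla^kS(\tau)h\big\|_\infty.
\end{gather*}
Elements of $X$ are taken modulo constants. The kernel of $S(\tau)$ is a Schwartz function at scale $\tau^{1/4}$. Hence, for $a\in\{0,\frac12\}$ and $0<\tau\le4$,
\begin{equation}\label{ker}
\big\|\jb y^{3/2}\nabla^kS(\tau)h\big\|_\infty\le C_k\tau^{-(k+a)/4}\big\||y|^a\jb y^{3/2-a}h\big\|_\infty.
\end{equation}
It follows that
\begin{equation}\label{star}
\|h\|_*\le C\|h\|_\cH,\qquad\|\dv\mathbf h\|_*\le C\|\mathbf h\|_\cH,\qquad\|h\|_*\le C\|\jb y^{3/2}\nabla h\|_\infty.
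\end{equation}
Since $\curl Y\cdot\nabla\psi=\dv(Y\times\nabla\psi)$, we also have
\begin{equation}\label{curl}
\|\curl Y\cdot\nabla\psi\|_*\le C\big\||y|^{1/2}Y\big\|_\infty\|\psi\|_X.
\end{equation}

\subsection{Regular solutions}
Let $\kappa$ be measurable, bounded between two positive constants, and equal to $1$ near $\Gamma_{cm}$. The field $(\vp^3-\vp)\nabla\vp$ is a gradient, so the flow equations have the variational form
\begin{equation}\label{flow}
\varpi(\partial_t\ub_c,\vb_c)_c+\mathfrak a(\ub,\vb)=(\fb[\vp],\vb)\qquad\forall\,\vb\in\mathbf Z,
\end{equation}
where
$$\mathfrak a(\ub,\vb)=(\kappa^{-1}\ub,\vb)_m+2(\mathbb D\ub,\mathbb D\vb)_c+\frac{\alpha_{BJSJ}}{\sqrt3}\sum_i\int_{\Gamma_{cm}}(\ub_c\cdot\boldsymbol\tau_i)(\vb_c\cdot\boldsymbol\tau_i)\,dS.$$
By \cite[Lemma 3.9]{HWW}, $\mathfrak a$ is coercive on $\mathbf Z$ when $\kappa=1$. It is therefore coercive with a constant that depends on $\kappa$ only through $\sup\kappa$.

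If $\varpi=0$, let $\cS\fb\in\mathbf Z$ solve $\mathfrak a(\cS\fb,\vb)=(\fb,\vb)$ for all $\vb\in\mathbf Z$. If $\varpi>0$, define $\cS$ in the same way with $\mathbf Z$ replaced by $\mathbf Z_0=\{\vb\in\mathbf Z:\vb_c=0\}$. In both cases, as operators on $\mathbf L^2(\Omega)$,
\begin{equation}\label{Sbd}
\|\cS_\kappa\|\le C,\qquad\|\cS_\kappa-\cS_{\kappa'}\|\le C\|1/\kappa-1/\kappa'\|_\infty,
\end{equation}
where $C$ depends on the permeabilities only through their upper bounds. Moreover,
\begin{equation}\label{uS}
\|\ub(t)-\cS\fb[\vp(t)]\|^2\le C_\kappa\Big(\|\ub_0\|_{H^1}^2+\int_0^t\|\fb[\vp]\|^2ds\Big),
\end{equation}
where $C_\kappa$ depends also on $\inf\kappa$. For $\varpi=0$ the left side vanishes. For $\varpi>0$, extend $\vb_c\in\mathbf H_{c,\rm div}$ to $\mathcal J\vb_c\in\mathbf Z$ by the field $-\kappa\nabla P$, where $(\kappa\nabla P,\nabla q)_m=(\vb_c,\nabla q)_c$ for all $q\in H^1(\Omega)$. The right side depends only on $\nabla q|_{\Omega_m}$, so Sobolev extension from $\Omega_m$ gives $\|\mathcal J\vb_c\|\le C_\kappa\|\vb_c\|$. The field $\mathcal J\vb_c$ is $\mathfrak a$-orthogonal to $\mathbf Z_0$. Thus \eqref{flow} means that $\ub=\cS\fb+\mathcal J\ub_c$ and
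$$\varpi(\partial_t\ub_c,\vb_c)_c+\mathfrak a(\mathcal J\ub_c,\mathcal J\vb_c)=(\fb,\mathcal J\vb_c).$$
This is a symmetric parabolic problem with forcing in $L^2$. Its solution is continuous in $\mathbf H_{c,\rm div}$, and testing with $\partial_t\ub_c$ gives \eqref{uS}.

\begin{definition}
A regular solution on $[0,T)$ is a pair $\vp\in C([0,T);H^3_N)$, $\ub\in C([0,T);\mathbf Z)$ that satisfies the initial conditions, \eqref{flow}, and
\begin{equation}\label{CH}
\partial_t\vp+A^2\vp=-\ub\cdot\nabla\vp+\Delta(\vp^3-\vp).
\end{equation}
\end{definition}

After solving \eqref{flow} for $\ub$, the right side of \eqref{CH} is a locally Lipschitz map from $C([0,t];H^3_N)$ to $C([0,t];L^2)$. Also $\|A^{3/2}\exp(-tA^2)\|\le Ct^{-3/4}$. By the contraction principle, all data $\vp_0\in H^3_N$, $\ub_0\in\mathbf H_{c,\rm div}$ give a unique regular solution on a maximal interval $[0,T)$, and $\|\vp\|_{H^3}$ is unbounded if $T<\infty$. By maximal $L^2$ regularity, $\partial_t\vp$ and $A^2\vp$ belong to $L^2_{\rm loc}([0,T);L^2)$, so the energy identity holds. A regular solution is thus a finite energy weak solution in the sense of \cite[Definition 2.1]{HWW}.

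\subsection{Main results}
Fix $\varpi\ge0$ and $r_0>0$ with $\overline{B_{r_0}}\subset\Omega_m$.

\begin{theorem}[Stable blow-up]\label{main}
There exist $\delta_*>0$ and $\kappa_*\in C^\infty(\overline\Omega\setminus\{0\})$ satisfying
\begin{equation}\label{kap}
2\delta_*\le\inf\kappa_*\le\sup\kappa_*<\infty,\qquad\kappa_*=1\ \text{ outside }B_{r_0},\qquad\kappa_*(x/2)=\kappa_*(x)\ \text{ in }B_{r_0/2},
\end{equation}
with the following property. For every $\ub_0\in\mathbf H_{c,\rm div}$ and $T_0>0$ there is a set $\mathcal O$, open in $H^3_N$ and dense in $H^1(\Omega)$, such that for every $\vp_0\in\mathcal O$ and every measurable $\kappa$ with
\begin{equation}\label{adm}
|\kappa-\kappa_*|\le\delta_*\mathbf 1_{B_{r_0}},
\end{equation}
the regular solution of the CHSD system has a maximal existence time $T<T_0$. As $t\uparrow T$,
\begin{equation}\label{rates}
\|\nabla\vp(t)\|_\infty\asymp(T-t)^{-1/4},\qquad\|\vp(t)\|_{H^3}\asymp(T-t)^{-3/8},\qquad\|\ub(t)\|\le C(T-t)^{-3/8}.
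\end{equation}
Moreover, $\vp(t)$ converges in $L^2(\Omega)$ to a function $\vp(T)$ that is essentially discontinuous at the origin:
\begin{equation}\label{disc}
\liminf_{r\to0}\ \inf_{c\in\R}\ r^{-3}\int_{B_r}|\vp(T)-c|^2dx>0.
\end{equation}
\end{theorem}

According to \cite[Theorems 2.1 and 2.2]{HWW}, finite energy weak solutions exist on every time interval, and each of them agrees on $(0,T')$ with any regular solution that has the same data and satisfies $\vp\in L^{8/3}(0,T';H^3)$, $\ub\in L^{8/3}(0,T';\mathbf Z)$. Applying this for all $T'<T$, we obtain

\begin{corollary}
For the data and permeabilities of Theorem \ref{main}, every finite energy weak solution satisfies \eqref{rates} and \eqref{disc}. In particular, none of them has $\vp\in L^{8/3}(0,T_0;H^3(\Omega))$.
\end{corollary}

\begin{remark}
Since $\|\vp\|_{H^3}$ belongs to weak $L^{8/3}(0,T)$, the solution leaves the uniqueness class of \cite{HWW} exactly at its endpoint. The proof shows that $\mathcal O$ contains $C^\infty$ data of arbitrarily small free energy that equal the pure phase $1$ outside an arbitrarily small ball.
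\end{remark}

\section{A Self-similar Profile and Its Stabilization}

Let $\Lambda=y\cdot\nabla$ and $\mathcal L=\Delta^2+\frac14\Lambda$. If $L^4=T-t$, then $(\partial_t+\Delta^2)\Phi(x/L)=L^{-4}(\mathcal L\Phi)(x/L)$. We look for a profile $\Phi$ such that $\mathcal L\Phi$ can be cancelled by incompressible transport.

\subsection{The profile}
Put $x_*=(1,1,0)/\sqrt2$.

\begin{lemma}\label{prof}
There is $\Phi\in C^\infty(\R^3)$ with the following properties.
\begin{itemize}
\item[(i)] At infinity $\nabla^k(\Phi-\Phi_\infty)=O(|y|^{-4-k})$ for all $k\ge0$, where $\Phi_\infty$ is smooth away from $0$, homogeneous of degree zero, and $\curl\fb[\Phi_\infty]\not\equiv0$ in $\R^3\setminus\{0\}$.
\item[(ii)] $G:=\mathcal L\Phi$ has compact support.
\item[(iii)] $\partial_1\Phi>0$ everywhere, and $\partial_1\Phi(\rho x_*)\asymp\jb\rho^{-1}$. The ratio $(\partial_2\Phi/\partial_1\Phi)(\rho x_*)$ vanishes for small $\rho$, equals $-\frac12$ for $\rho\in[\frac12,2]$, and tends to $-1$ as $\rho\to\infty$.
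\item[(iv)] For each $g\in C_c^\infty(\R^3)$ there is a smooth field $Y$ with $|Y|\le C\jb y^{-1}$ and $\curl Y\cdot\nabla\Phi=g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q(r)$ be smooth and nondecreasing, with $q=0$ near $0$, $q=\frac23$ on $[\frac12,4]$ and $q=1$ on $[5,\infty)$. Define $\varsigma>0$ by $r\varsigma'=q\varsigma$ and $\varsigma(r)=r$ for $r\ge5$. Let $\vartheta$ be smooth, zero on $[0,3]$ and one on $[4,\infty)$. With $r=|y|$, $c=y_1/r$, $P_3(c)=\frac12(5c^3-3c)$ and a small $\gamma>0$, set
$$\Phi=\frac{y_1}{\varsigma(r)}-\gamma\,\vartheta(r)P_3(c)(1+120r^{-4}),\qquad\Phi_\infty=c-\gamma P_3(c).$$
Since $\Delta\Phi_\infty=r^{-2}(-2c+12\gamma P_3(c))$, the field $\nabla\Delta\Phi_\infty\times\nabla\Phi_\infty$ does not vanish identically. This gives (i).

For a spherical harmonic $Y_l$ of degree $l$ one has $\Delta(r^aY_l)=(a(a+1)-l(l+1))r^{a-2}Y_l$. Hence $\Delta^2c=0$, $\Delta^2P_3=120r^{-4}P_3$ and $\Delta(r^{-4}P_3)=0$. Therefore $\mathcal L\Phi=0$ for $r\ge5$, which is (ii).

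We have $\partial_1(y_1/\varsigma)=(1-qc^2)/\varsigma$, so $\partial_1\Phi>0$ for $r\le4$ if $\gamma$ is small. For $r\ge4$,
$$\partial_1\Phi\ge\Big(\frac45-C\gamma\Big)\frac{1-c^2}r+480\gamma\,cP_3(c)r^{-5}\ge\frac{1-c^2}{2r}+480\gamma r^{-5},$$
because $cP_3(c)\ge1-\frac72(1-c^2)$. For $\rho\le3$ the ratio in (iii) equals $-q/(2-q)$. Its limit at infinity is $-1$, since $x_*\cdot\nabla\Phi_\infty(x_*)=0$. This proves (iii).

Write $y'=(y_2,y_3)$. By (iii), $y\mapsto(\Phi(y),y')$ is a diffeomorphism onto $I\times\R^2$, where $I=(\gamma-1,1-\gamma)$. In these coordinates $\tilde g=g/\partial_1\Phi$ has compact support. For each fixed value of $\Phi$, solve $\partial_2Y_3-\partial_3Y_2=\tilde g$ by the planar Biot-Savart law, and put $Y=(0,Y_2,Y_3)$. Then $d(Y_2dy_2+Y_3dy_3)\wedge d\Phi=g\,dy$, that is, $\curl Y\cdot\nabla\Phi=g$. Also $|Y|\le C\jb{y'}^{-1}$. On the support of $Y$ the value of $\Phi$ stays in a compact subset of $I$, which forces $\jb y\le C\jb{y'}$. The proof is complete.
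\end{proof}

From now on, a constant is called \emph{absolute} if it depends only on $\Phi$. We use two small parameters. The first, $\delta\in(0,1)$, will be fixed in Section 4 as an absolute constant. The second, $\eta$, is sufficiently small depending on $\delta$.

\subsection{A feedback law}

\begin{lemma}\label{feed}
There are finitely many points $y_i$, depending only on $\delta$, with the following property. For small $\eta$ there is an affine function $\mathcal Y[e]\in\cD$ of the vectors $\nabla e(y_i)$ such that
$$\|G+\curl\mathcal Y[e]\cdot\nabla(\Phi+e)\|_*\le\delta\eta\qquad\text{whenever }\|e\|_X\le\eta.$$
\end{lemma}

\begin{proof}
Take $Y^0$ from Lemma \ref{prof}(iv) with $g=-G$. Choose finitely many nonnegative $\chi_i\in C_c^\infty$ with small supports, such that $\sum\chi_i\le1$ with equality on a large ball, and points $y_i\in\operatorname{supp}\chi_i$. Given $\delta'>0$, the decay of $Y^0$ and the bound on $\nabla^2e$ allow us to arrange that
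$$\Big\|Y^0\times\Big(\nabla e-\sum_i\chi_i\nabla e(y_i)\Big)\Big\|_\cH\le\delta'\|e\|_X.$$
By \eqref{star}, $\curl Y^0\cdot\nabla e$ then differs from $\sum_{i,k}\partial_ke(y_i)g_{ik}$ by at most $C\delta'\|e\|_X$ in the norm $\|\cdot\|_*$, for certain $g_{ik}\in C_c^\infty$. Solve $\curl Y^{ik}\cdot\nabla\Phi=g_{ik}$ and put $\mathcal Y[e]=Y^0-\sum\partial_ke(y_i)Y^{ik}$. By \eqref{curl}, the quantity to be estimated is at most $C\delta'\eta+C_{\delta'}\eta^2\le\delta\eta/2$. Finally, cut off the fields $Y^0,Y^{ik}$ near zero and near infinity. By \eqref{curl} this causes an arbitrarily small error.
\end{proof}

As is usual in modulation arguments, we fix the length scale by an orthogonality condition.

\begin{lemma}\label{scale}
There is a functional $\lambda(h)=\int\Xi\cdot\nabla h\,dy$, with $\Xi\in C_c^\infty(\R^3;\R^3)$ depending only on $\delta$, such that
$$\lambda(\Lambda\Phi)=1,\qquad|\lambda(h)|\le C\|h\|_*,\qquad|\lambda(\Lambda e)|\le C\|e\|_X$$
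with an absolute constant $C$, and $|\lambda(\mathcal Le)|\le\delta\|e\|_X$ whenever $\lambda(e)=0$.
\end{lemma}

\begin{proof}
Since $0\ne\Lambda\Phi\in L^1$, the function $S(1)\Lambda\Phi$ is real analytic, nonzero, and vanishes at infinity. Thus some derivative $\partial^\alpha$ of it, with $|\alpha|\ge1$, is nonzero at the origin. Normalize $\lambda_0(h)=c\,\partial^\alpha S(1)h(0)$ by $\lambda_0(\Lambda\Phi)=1$. This functional has the required form with a Schwartz field $\Xi_0$. In Fourier variables the adjoint of $\mathcal L$ is $|\xi|^4+\frac14\xi\cdot\nabla_\xi$, which has the eigenfunction $\xi^\alpha\exp(-|\xi|^4)$. Hence $\lambda_0(\mathcal Le)=\frac{|\alpha|}4\lambda_0(e)$. Now approximate $\Xi_0$ in the Schwartz topology by $\Xi\in C_c^\infty$ and normalize again. The bound by $\|h\|_*$ follows from $\Xi=S(1)\Xi+\int_0^1S(\tau)\Delta^2\Xi\,d\tau$.
\end{proof}

Define
$$\cB=\{e\in X:\ \|e\|_X\le\eta,\ \lambda(e)=0\},\qquad\psi_{\rho,e}(x)=(\Phi+e)(\rho x),\qquad\hat\rho=\min\{1,\rho\}.$$
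The set $\cB$ is compact for the locally uniform convergence of gradients. From the two expressions in \eqref{power} we get, for $e\in\cB$, $\rho>0$ and $\vb\in\curl\cD$,
\begin{equation}\label{size}
|\nabla\psi_{\rho,e}|\le C\hat\rho\ \text{ locally in }\R^3\setminus\{0\},\qquad|\cP(\vb,\psi_{\rho,e})|\le C_\vb\hat\rho^{\,3}.
\end{equation}

\subsection{Approximation by dissipative circuits}
Write $\vb^{(\rho)}(y)=\rho^{-3}\vb(y/\rho)$. By a \emph{law} we mean a map $(\rho,e)\mapsto\mathbf d(\rho,e)\in\curl\cD$ on $(0,\infty)\times\cB$ whose values are supported in a fixed annulus. Its \emph{defect} is
$$\sup_{e\in\cB,\ L>0}\Big\|G+\sum_{n\in\mathbb Z}\mathbf d(\rho_n,e)^{(\rho_n)}\cdot\nabla(\Phi+e)\Big\|_*,\qquad\rho_n=2^{-n}/L.$$
If the fields $Y_n$ are supported in a fixed annulus, then \eqref{curl}, applied to $\sum\rho_n^{-2}Y_n(y/\rho_n)$, gives
\begin{equation}\label{pert}
\Big\|\sum_n(\curl Y_n)^{(\rho_n)}\cdot\nabla(\Phi+e)\Big\|_*\le C\sup_n\rho_n^{-3/2}\|Y_n\|_\infty,
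\end{equation}
where $C$ depends on the annulus.

\begin{proposition}\label{circ}
For small $\eta$ there are finitely many fields $\vb_j\in\curl\cD$ and quadratic forms
\begin{equation}\label{Qj}
Q_j[\psi]=\frac12\sum_{i\in I_j}\int\theta_i^2\,(d_i\cdot\nabla\psi)^2dx,
\end{equation}
such that the law
\begin{equation}\label{a0}
\sum_ja_j^0(\rho,e)\vb_j,\qquad a^0_j(\rho,e)=\frac{\cP(\vb_j,\psi_{\rho,e})}{1+Q_j[\psi_{\rho,e}]},
\end{equation}
has defect at most $2\delta\eta$. Here the $I_j$ are disjoint finite sets, $d_i$ are unit vectors, and $\theta_i\in C_c^\infty(D_i)$ for open balls $D_i$. The sets $2^n\overline{D_i}$, for all $i$ and all $n\in\mathbb Z$, are pairwise disjoint.
\end{proposition}

\begin{proof}
We start from Lemma \ref{feed} and make several approximations, each of which increases the defect by as little as we please. We abbreviate $\psi=\psi_{\rho,e}$. Let $\mathcal Q$ be the convex cone of forms $\int(d\cdot\nabla\psi(x))^2\,d\pi(x,d)$, where $\pi$ is a finite nonnegative measure with compact support in $(\R^3\setminus\{0\})\times\mathbb S^2$.

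\medskip
\textbf{Step 1. Dyadic decomposition.}
Take $\vartheta_1\in C_c(\frac12,2)$ with $\sum_n\vartheta_1(2^n\rho)=1$. The law $\curl_x\big(\vartheta_1(\rho)\rho^2\mathcal Y[e](\rho x)\big)$ sums to $\curl\mathcal Y[e]$, so its defect is at most $\delta\eta$. Using a fine partition of unity in $\rho$ and \eqref{pert}, we replace it by a finite sum
\begin{equation}\label{law1}
\sum_kg_k(\rho,e)\mathbf w_k,\qquad\mathbf w_k\in\curl\cD.
\end{equation}
The $g_k$ are continuous functions of $\rho$ and of the vectors $\nabla e(y_i)$, and they vanish for $\rho\notin[\frac12,2]$.

\medskip
\textbf{Step 2. What the forms can measure.}
Put $p=\partial_1\psi(x_*)$ and $\sigma=\partial_2\psi(x_*)/p$. By Lemma \ref{prof}(iii), for small $\eta$ we have $p\asymp\hat\rho$, and there are absolute constants $0<\rho_-<\frac12$ and $\rho_+>2$ such that
$$|\sigma+\tfrac12|\le\tfrac1{10}\ \text{ if }\rho\in[\tfrac12,2],\qquad|\sigma+\tfrac12|\ge\tfrac3{10}\ \text{ if }\rho\notin[\rho_-,\rho_+].$$
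Fix a continuous function $\Upsilon\ge0$ that equals $1$ for $|\sigma+\frac12|\le\frac1{10}$ and $0$ for $|\sigma+\frac12|\ge\frac2{10}$. Then $\Upsilon(\sigma)g_k=g_k$, and $\Upsilon(\sigma)=0$ outside the compact set $\cK=[\rho_-,\rho_+]\times\cB$.

We claim that if every form in $\mathcal Q$ takes the same value at two points $(\rho,e),(\rho',e')$ of $\cK$, then so do $p$ and the $g_k$. Indeed, in that case $\nabla\psi(x)=\pm\nabla\psi'(x)$ at every $x$. Let $B_R$ contain $\operatorname{supp}\Xi$ and the points $y_i$. For small $\eta$, both $\partial_1\psi$ and $\partial_1\psi'$ are positive on $B_{R/\rho_-}$, so the gradients agree there. With $s=\rho'/\rho$, this gives $\Phi+e=(\Phi+e')(s\,\cdot)+\text{const}$ on $B_R$. Comparing gradients at $0$, we find $|s-1|\le C\eta$. The function $t\mapsto\lambda((\Phi+e')(t\,\cdot))$ equals $\lambda(\Phi)$ at $t=1$ and at $t=s$, and its derivative in between is $1+O(\eta)$. Hence $s=1$, and the claim follows.

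\medskip
\textbf{Step 3. A source of power.}
By Lemma \ref{prof}(i) there is $\mathbf b\in\curl\cD$ with $\cP(\mathbf b,\Phi_\infty)=1$. For $J\in\mathbb N$ let $\mathbf b_J(x)=\sum_{l=1}^J\mathbf b(2^{-l}x)$. Uniformly in $J$,
\begin{equation}\label{bJ}
|\mathbf b_J|\le C,\qquad|\nabla\mathbf b_J|\le C\jb x^{-1}.
\end{equation}
In three dimensions $\cP(\mathbf b(2^{-l}\cdot),\psi_{\rho,e})=\cP(\mathbf b,\psi_{2^l\rho,e})$, and on $\cK$ this is $1+O(\eta)+O(2^{-4l})$. Therefore, for small $\eta$ and large $J$,
$$\beta_J:=J^{-1}\cP(\mathbf b_J,\psi)\in[\tfrac12,2]\quad\text{on }\cK.$$
Splitting the matrix $\mathbb D\mathbf b$ into its positive and negative parts, we write $\beta_J=Q^+_J-Q^-_J$. Here $Q^\pm_J\in\mathcal Q$, and $Q^\pm_J\le C_1$ on $\cK$ with $C_1$ independent of $J$.

Consider the compact space $\cK\times[0,C_1]^2$, with last coordinates $s_\pm$, and the convex cone of functions $F=Q+\alpha_+s_++\alpha_-s_-$ with $Q\in\mathcal Q$ and $\alpha_\pm\ge0$. The closed linear span of the functions $(1+F)^{-1/2}$ contains every power $F^k$, as one sees by differentiating $(1+tF)^{-1/2}$ at $t=0+$. By polarization it contains the unital algebra generated by the cone. By Step 2 and the Stone-Weierstrass theorem, it contains $p\,g_k/\max\{s_+-s_-,\frac12\}$. We approximate this function by a finite linear combination and then substitute $s_\pm=Q^\pm_J$. For any $\ve>0$ this gives numbers $c_{kl}$, \emph{independent of $J$}, and forms $Q_{kl}\in\mathcal Q$ such that
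$$\Big|\sum_lc_{kl}(1+Q_{kl})^{-1/2}-p\,g_k/\beta_J\Big|\le\ve\quad\text{on }\cK.$$
Let $\vb_{kl}=\operatorname{sgn}(c_{kl})\mathbf w_k+J^{-1/2}\mathbf b_J$ and consider the law
\begin{equation}\label{law2}
\sum_{k,l}|c_{kl}|J^{-1/2}\,\frac{\Upsilon(\sigma)}{p\sqrt{1+Q_{kl}}}\,\cP(\vb_{kl},\psi)\,\vb_{kl}.
\end{equation}
It vanishes outside $\cK$. On $\cK$ we have $\cP(\vb_{kl},\psi)=J^{1/2}\beta_J+O(1)$, so it equals
$$\sum_k\big(g_k+O(\ve)+O_\ve(J^{-1/2})\big)\mathbf w_k+O_\ve(J^{-1/2})\,\mathbf b_J.$$
The errors in the first sum are controlled by \eqref{pert}. The last term is present for a bounded number of indices $n$. By \eqref{bJ} and the third inequality in \eqref{star}, it contributes $O_\ve(J^{-1/2})$ to the defect. Taking $\ve$ small and then $J$ large, we may replace \eqref{law1} by \eqref{law2}.

\medskip
\textbf{Step 4. Rational coefficients.}
In \eqref{law2} we replace the factor $\Upsilon(\sigma)/(p\sqrt{1+Q_{kl}})$ by
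$$\Gamma_N=\frac N\pi\int\frac{\Upsilon(s)\,ds}{1+Q_{kl}+N^2p^2(\sigma-s)^2}.$$
This is a Poisson integral, and as $N\to\infty$ it converges to that factor uniformly on $\cK$. Outside $\cK$ we have $|\sigma-s|\ge\frac1{10}$ on the support of $\Upsilon$. There \eqref{size} gives
$$\rho^{-3/2}\,\Gamma_N\,|\cP(\vb_{kl},\psi)|\le\frac{CN\hat\rho^{\,3/2}}{1+N^2\hat\rho^{\,2}}\le CN^{-1/2}.$$
By \eqref{pert} the replacement is allowed for large $N$. Note that $p^2(\sigma-s)^2=((\partial_2-s\partial_1)\psi(x_*))^2$ belongs to $\mathcal Q$.

Now fix $N$. The coefficients of $\cP(\vb_{kl},\psi)\vb_{kl}$ are bounded, and $\rho^{-3/2}\hat\rho^{\,3}\to0$ as $\rho\to0$ or $\infty$. By \eqref{size} and \eqref{pert}, it suffices to approximate these coefficients boundedly, and uniformly for $\rho$ in compact subsets of $(0,\infty)$. On such sets the fields $\nabla\psi$ are equi-Lipschitz. We replace the integral in $s$ by a Riemann sum, and each measure $\pi$ by a finite sum of point masses. We move the points so that no two of them agree up to a factor $2^n$, and we spread each mass over a small ball. The forms now have the shape \eqref{Qj}. Absorbing the square roots of the nonnegative constant weights into the fields, we arrive at \eqref{a0}. The proof is complete.
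\end{proof}

\section{Blow-up for a Nonlocal Darcy Law}

We now remove the denominators in \eqref{a0}. For each $i$ choose orthogonal unit vectors $\xi_i,d_i'$ with $\xi_i\times d_i'=d_i$. For a large frequency $\ell$ put
$$Y_i^\ell=\theta_i\sin(\ell\xi_i\cdot x)\,d_i',\qquad\mathbf V_j=\vb_j+\sum_{i\in I_j}\curl Y_i^\ell,$$
so that
\begin{equation}\label{shear}
\curl Y_i^\ell=\ell\theta_i\cos(\ell\xi_i\cdot x)\,d_i+\sin(\ell\xi_i\cdot x)\,\nabla\theta_i\times d_i'.
\end{equation}
With $\mathbf V_{j,n}=2^{3n/2}\mathbf V_j(2^n\cdot)$ define
\begin{equation}\label{R}
\cR\fb=\sum_{n\in\mathbb Z}\sum_j(\fb,\mathbf V_{j,n})\mathbf V_{j,n},\qquad\cN[\psi]=\cR\fb[\psi]\cdot\nabla\psi.
\end{equation}
The operator $\cR$ is bounded and nonnegative on $\mathbf L^2(\R^3)$, commutes with dyadic dilations, and satisfies
\begin{equation}\label{Rloc}
|\cR\fb(x)|\le C_\ell|x|^{-3}\int_{|x|/C\le|z|\le C|x|}|\fb(z)|\,dz.
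\end{equation}
In particular $|\cN[\psi]|\le C_\ell\|\psi\|_X^3\jb x^{-7/2}$, and $\cN:X\to\cH$ is locally Lipschitz. We study the problem
\begin{equation}\label{model}
\partial_t\psi+\Delta^2\psi+\cN[\psi]=g\quad\text{in }\R^3,\qquad\psi(x,0)=\Phi(x/L_0),
\end{equation}
whose solutions are understood through Duhamel's formula.

\begin{proposition}\label{trap}
There is an absolute $\delta$ such that, for every sufficiently small $\eta$, one can choose $\ell$ and $\ve_0>0$ with the following property. Let $L_0>0$ and let $\psi\in C([0,t_1];X)$ solve \eqref{model}. Suppose that, for a positive Lipschitz function $L$ with $L(0)=L_0$,
\begin{equation}\label{mod}
e(y,t):=\psi(L(t)y,t)-\Phi(y)\in\cB\qquad\text{for }0\le t\le t_1,
\end{equation}
and that
\begin{equation}\label{gsmall}
L(t)^4|g(L(t)y,t)|\le\ve_0|y|^{-1/2}\jb y^{-4}.
\end{equation}
Then $\|e(t)\|_X\le\eta/2$, $|\frac d{dt}L^4|\le C$, and
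\begin{equation}\label{LL}
\tfrac14\big(L(t)^4+t-s\big)\le L(s)^4\le4\big(L(t)^4+t-s\big),\qquad0\le s\le t\le t_1.
\end{equation}
\end{proposition}

\begin{proof}
By dyadic scaling we may assume $1\le L_0<2$. In this proof $C$ may depend on the objects of Proposition \ref{circ}, but not on $\ell$ or on $\ve_0\le1$. Let $\rho_n=2^{-n}/L(t)$ and
$$a_{j,n}(t)=\cP(\mathbf V_j,\psi(2^{-n}\cdot,t))=\cP(\mathbf V_j,\psi_{\rho_n,e}).$$
Then $(\partial_t+\Delta^2)\psi=L^{-4}(G+h)(x/L,t)$, where
\begin{equation}\label{h}
h=-G-\sum_{n,j}a_{j,n}\mathbf V_j^{(\rho_n)}\cdot\nabla(\Phi+e)+L^4g(L\,\cdot).
\end{equation}
Let $M_0=\sup_{j,\rho,e}|\cP(\vb_j,\psi_{\rho,e})|$. Integration by parts gives $|a_{j,n}(0)|\le M_0+C/\ell$. The $a_{j,n}$ are equicontinuous in $t$, because $\psi$ is continuous in $X$. By a continuity argument we may therefore assume \eqref{LL} and
\begin{equation}\label{aM}
|a_{j,n}|\le2M_0+2\qquad\text{for all }j,n,
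\end{equation}
provided that we improve the constants in both.

\medskip
\textbf{Step 1. Interior regularity.}
Fix $n$ and $t$, and write $\mathfrak m=\min\{1,\rho_n(t)\}$. Consider $\tilde\psi(x,s)=\psi(2^{-n}x,2^{-4n}s)$ for $0\le s\le2^{4n}t$. We work on a fixed open annulus containing the supports of all $\vb_j$ and all $\overline{D_i}$. By \eqref{size}, \eqref{gsmall} and \eqref{LL}, both $\nabla\tilde\psi$ and the rescaled source are $O(\mathfrak m)$ there, and so is each derivative of $\nabla\tilde\psi(0)$. By \eqref{aM}, the velocity is the curl of a field bounded by $C$. Thus $\nabla\tilde\psi-\nabla\tilde\psi(0)$, extended by zero to $s<0$, solves
$$(\partial_s+\Delta^2)\big(\nabla\tilde\psi-\nabla\tilde\psi(0)\big)=\nabla\dv\mathbf g_1+\nabla g_0,\qquad|g_0|+|\mathbf g_1|\le C\mathfrak m.$$
On a slightly smaller annulus it follows that
\begin{equation}\label{int}
\|\nabla\tilde\psi(s)\|_{C^{1,1/2}}\le C\mathfrak m,\qquad\|\nabla\tilde\psi(s)-\nabla\tilde\psi(s')\|_\infty\le C\mathfrak m|s-s'|^{1/4}.
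\end{equation}
Indeed, extend $g_0,\mathbf g_1$ by zero in space and take their Duhamel integral from time $s-2$. It obeys \eqref{int}, since $\nabla^2S(\tau):L^\infty\to C^{1,1/2}$ has norm $O(\tau^{-7/8})$. The remainder is an $O(\mathfrak m)$ solution of the homogeneous equation, to which interior estimates apply.

\medskip
\textbf{Step 2. The resistance of an oscillating shear.}
Fix $j$ and $i\in I_j$, and write $a(s)=a_{j,n}(2^{-4n}s)$. We drop the index $i$ and set $\mathsf c=\cos(\ell\xi\cdot x)$ and $\Theta(s)=\theta\,d\cdot\nabla\tilde\psi(s)$. No other oscillating field meets the ball $D_i$. Hence, by \eqref{shear} and \eqref{aM},
\begin{equation}\label{loc}
(\partial_s+\Delta^2)\tilde\psi=-a\ell\,\Theta\,\mathsf c+O(\mathfrak m)\qquad\text{in }D_i.
\end{equation}
We repeatedly use the bound $|\int F\exp(\mathrm i\ell\xi\cdot x)\,dx|\le C\ell^{-1/2}\|F\|_{C^{1/2}}$ for $F$ supported in $D_i$. Fix a time $s_1$ and let $\zeta$ be the mollification of $\Theta(s_1)$ at scale $1/\ell$. By \eqref{int},
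$$\|\zeta-\Theta(s_1)\|_{C^{1/2}}\le C\mathfrak m/\ell,\qquad\|\nabla^k\zeta\|_{C^{1/2}}\le C\mathfrak m\ell^{k-1}\quad(1\le k\le4).$$
The function $W(s)=-\ell\int\Delta\tilde\psi(s)\,\zeta\,\mathsf c\,dx$ therefore satisfies
$$\cP(\curl Y_i^\ell,\tilde\psi(s_1))=W(s_1)+O(\mathfrak m^2\ell^{-1/2}),\qquad W(0)=O(\mathfrak m^2\ell^{-1/2}),$$
where for $W(0)$ we first integrate by parts once. Moreover, $\Delta(\zeta\mathsf c)=-\ell^2\zeta\mathsf c+O(\mathfrak m\ell)$, and $\Delta^2(\zeta\mathsf c)=\ell^4\zeta\mathsf c+\operatorname{Re}(F\exp(\mathrm i\ell\xi\cdot x))$ with $\|F\|_{C^{1/2}}\le C\mathfrak m\ell^3$. Testing \eqref{loc} with $-\ell\Delta(\zeta\mathsf c)$, we find
\begin{align*}
\ell^{-4}W'+W&=-a\int\Theta(s)\,\zeta\,\mathsf c^2dx+O(\mathfrak m^2\ell^{-1/2})\\
&=-\frac a2\int\Theta(s)^2dx+O\big(\mathfrak m^2(\ell^{-1/2}+|s_1-s|^{1/4})\big).
\end{align*}
We integrate this equation up to $s_1$ and sum over $i\in I_j$. Put $b(s)=\cP(\vb_j,\tilde\psi(s))$ and $Q(s)=Q_j[\tilde\psi(s)]$. Since $s_1$ is arbitrary, we obtain
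$$a=b-z+O(\mathfrak m^2\ell^{-1/2}),\qquad z(s):=\int_0^s\ell^4\exp(-\ell^4(s-s'))\,Q(s')a(s')\,ds'.$$
Consequently $z(0)=0$ and
$$\ell^{-4}z'+(1+Q)z=Q\big(b+O(\mathfrak m^2\ell^{-1/2})\big).$$
As $Q\ge0$, we get $|z|\le\sup|b|+C\mathfrak m^2\ell^{-1/2}$. By \eqref{int}, $b$ and $Q$ have $C^{1/4}$ norms $O(\mathfrak m^2)$. Subtracting from $z$ the final value of $Qb/(1+Q)$ and integrating once more, we conclude that, for large $\ell$,
\begin{gather}
|a_{j,n}(t)|\le\min\{2M_0+1,\ C\hat\rho_n^{\,2}\},\label{a1}\\
|a_{j,n}(t)-a_j^0(\rho_n,e)|\le C\hat\rho_n^{\,2}\big(\ell^{-1/2}+\exp(-\ell^42^{4n}t)\big).\label{a2}
\end{gather}
In particular \eqref{aM} is improved.

\medskip
\textbf{Step 3. Estimate of $h$.}
We claim that, for large $\ell$ and small $\ve_0$,
\begin{equation}\label{hs}
\|h(t)\|_*\le C\ \text{ for all }t,\qquad\|h(t)\|_*\le3\delta\eta\ \text{ for }t\ge\ell^{-2}.
\end{equation}
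The last term of \eqref{h} contributes $O(\ve_0)$. If $a_{j,n}\mathbf V_j$ is replaced by $a_j^0(\rho_n,e)\vb_j$, the other terms contribute at most $2\delta\eta$, by Proposition \ref{circ}.

By \eqref{pert} and \eqref{a2}, the terms $(a_{j,n}-a^0_j)\vb_j$ contribute at most $C$. Since $L\le4$, for $t\ge\ell^{-2}$ they contribute at most
$$C\sup_{\rho>0}\ \rho^{-3/2}\hat\rho^{\,2}\big(\ell^{-1/2}+\exp(-\ell^2(4\rho)^{-4})\big),$$
which tends to zero as $\ell\to\infty$.

There remain the terms $a_{j,n}\curl Y^\ell_i$. For any $R\ge1$, those with $\rho_n\notin[1/R,R]$ contribute at most $CR^{-1/2}$, by \eqref{pert} and \eqref{a1}. Each of the other terms has the form $\dv(\mathbf F\sin(\ell\xi_i\cdot y/\rho_n))$, where the support and the Lipschitz norm of $\mathbf F$ are bounded in terms of $R$. We can write $\mathbf F\sin(\cdots)=\ell^{-1}(\xi_i\cdot\nabla\mathbf F_1+\mathbf F_2)$ with $|\mathbf F_1|+|\mathbf F_2|\le C_R$. By \eqref{ker}, the image of such a term under $\jb y^{3/2}\nabla^kS(\tau)$, $k=1,2$, is bounded by
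$$C_R\min\{\tau^{-3/4},\ \ell^{-1}\tau^{-1}\}\le C_R\,\ell^{-1/2}\tau^{-7/8}.$$
Taking first $R$ and then $\ell$ large, we obtain \eqref{hs}.

\medskip
\textbf{Step 4. The scale and the remainder.}
Define $\omega$ by $\frac d{dt}L^4=-(1+\omega)$. Then
$$L^4\partial_te=-\mathcal Le+h-\tfrac\omega4\Lambda(\Phi+e).$$
Applying $\lambda$ and using Lemma \ref{scale}, we get $|\omega|\le C_0(\|h\|_*+\delta\eta)$. Here and below $C_0$ denotes absolute constants. Thus $|\omega|\le\frac12$ for $t\ge\ell^{-2}$ if $\eta$ is small, while $L^4=L_0^4+O(\ell^{-2})$ for $t\le\ell^{-2}$. For large $\ell$ this gives \eqref{LL} with $3$ in place of $4$.

The function $E(x,t)=e(x/L(t),t)$ vanishes at $t=0$ and solves
$$(\partial_t+\Delta^2)E=L^{-4}\big(h-\tfrac\omega4\Lambda\Phi\big)(x/L).$$
Since $t-s\le4L(s)^4$, Duhamel's formula and the definition of $\|\cdot\|_*$ give, for $k=1,2$,
$$|\nabla^kE(x,t)|\le C_0\int_0^t\big(\|h(s)\|_*+\delta\eta\big)\frac{L(s)^{1-k}}{(t-s)^{7/8}(L(s)+|x|)^{3/2}}\,ds.$$
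With $L=L(t)$ and $\tau=t-s$ we have $L(s)\asymp L+\tau^{1/4}$, and
$$\int_0^\infty\frac{\tau^{-7/8}\,d\tau}{(\tau^{1/4}+L+|x|)^{3/2}}=\frac{C_0}{L+|x|},\qquad\int_0^\infty\frac{\tau^{-7/8}\,d\tau}{\tau^{1/4}+L}=\frac{C_0}{L^{1/2}}.$$
The times $s\le\ell^{-2}$ contribute at most $C\ell^{-1/4}\jb x^{-3/2}$. Hence \eqref{hs} yields
$$\|e(t)\|_X\le C_0\delta\eta+C\ell^{-1/4}.$$
We fix $\delta$ so that $C_0\delta\le\frac14$ and take $\ell$ large. The proof is complete.
\end{proof}

We now fix $\eta$, small enough also for the two absolute smallness conditions in Section 6, and then $\ell$ and $\ve_0$. This fixes the operator $\cR$.

\section{Construction of the Permeability}

For a bounded function $\kappa\ge0$ on $\R^3$, let $\cR_\kappa$ be the symmetric operator on $\mathbf L^2(\R^3)$ with quadratic form
$$\mathfrak q_\kappa(\fb)=\inf_{P\in C_c^\infty(\R^3)}\int\kappa|\fb-\nabla P|^2dx.$$
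Then $0\le\cR_\kappa\le\sup\kappa$. If $\inf\kappa>0$, then $\cR_\kappa\fb=\kappa(\fb-\nabla P)$ is the divergence free Darcy velocity driven by $\fb$. Suppose that $\kappa$ is a sum of functions whose supports are disjoint, compact and locally finite in $\R^3\setminus\{0\}$. Then $\mathfrak q_\kappa$ is the sum of the corresponding forms, because $P$ can be chosen independently near any finite number of the supports.

\subsection{Closed channels}

\begin{lemma}\label{chan}
There are a constant $K_0$ and functions $\kappa_h\in C^\infty(\R^3\setminus\{0\})$, indexed by $h=2^{-k}\to0$, such that $0\le\kappa_h\le K_0$, $\kappa_h(2x)=\kappa_h(x)$, and for all $\fb\in\mathbf L^2(\R^3)$ and $\varrho>0$,
$$\cR_{\kappa_h}\fb\rightharpoonup\cR\fb\ \text{ weakly in }\mathbf L^2,\qquad\|\cR_{\kappa_h}\fb\|_{L^2(|x|>K_0\varrho)}\le K_0\|\fb\|_{L^2(|x|>\varrho)}.$$
\end{lemma}

\begin{proof}
All constants are independent of $h$. Write $\mathbf V_j=\curl Y_j$ with $Y_j\in\cD$. Choose $k_0$ so that all $Y_j$ are supported in the interior of $\Sigma=\{2^{-k_0}\le|x|_\infty\le2^{k_0}\}$.

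\medskip
\textbf{Step 1. Integer flows.}
Tile each shell $\{2^n\le|x|_\infty\le2^{n+1}\}$ by dyadic cubes of side $2^nh$. A \emph{face} is a two dimensional intersection of two cubes. An \emph{edge} is one of the segments into which the vertices of the tiling cut the edges of the cubes. For an oriented edge $\mathsf e$, let $N_{\mathsf e}$ be $h^{-2}\int_{\mathsf e}Y_j\cdot dx$ rounded toward zero to an integer. For an oriented face $F$ put
$$N_F=\sum_{\mathsf e\subset\partial F}N_{\mathsf e}=h^{-2}\int_F\mathbf V_j\cdot\nb\,dS+O(1).$$
These integers are bounded and vanish on $\partial\Sigma$. Their sum over the outward faces of any cube is zero.

For each ordered pair of cubes of $\Sigma$ with a common face $F$, oriented from the first to the second, draw $1+\max\{N_F,0\}$ arrows from the first to the second. The resulting directed graph is connected, and each cube has as many incoming as outgoing arrows. By Euler's theorem there is a closed walk that uses every arrow exactly once.

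\medskip
\textbf{Step 2. Embedded curves.}
Consider these walks for all $j$, together with all their dyadic dilates. Each face is crossed at most $C$ times in total. Assign to its crossings distinct points from a fixed finite pattern in the interior of the face, in a dilation invariant way. In each cube, join the entry and exit points as prescribed by the walks, using disjoint smooth embedded arcs that run through the interior and are straight and normal to the face near their ends. In three dimensions this is possible by general position. Up to translation and scaling only finitely many configurations occur, and we use one fixed system of arcs for each.

We obtain smooth closed curves $\gamma_j\subset\Sigma$ of length $|\gamma_j|\le Ch^{-2}$ and curvature at most $C/h$. For a fixed small $c_0>0$, the closed tubular neighborhoods $T_j$ of radius $c_0h$ are embedded, and all the tubes $2^nT_j$ are pairwise disjoint. We claim that
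\begin{equation}\label{circul}
h^2\oint_{\gamma_j}\fb\cdot dx\longrightarrow(\fb,\mathbf V_j)\qquad\text{for }\fb\in\cD.
\end{equation}
The circulation of $\fb$ around a loop of length $O(h)$ is $O(h^2)$, and the walk has $O(h^{-3})$ steps. Up to $O(h)$, we may therefore replace $\gamma_j$ by the polygon through the centers of the cubes. The left side of \eqref{circul} becomes $h^2\sum_FN_F\int_{F^*}\fb\cdot dx$, where each face is counted once and $F^*$ is the segment joining the two centers. The $O(h^{-2})$ faces and edges that touch the boundary of a shell contribute $O(h)$. For any other edge, the segments $F^*$ of the four adjacent faces form a closed square. The rounding errors thus contribute $O(h^2\cdot h^{-3}\cdot h^2)$. What remains is $\sum_F\int_F\mathbf V_j\cdot\nb\,dS\int_{F^*}\fb\cdot dx$, a Riemann sum for $(\fb,\mathbf V_j)$.

\medskip
\textbf{Step 3. The conductance of a tube.}
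For $x\in T_j$ let $\pi(x)$ be the nearest point of $\gamma_j$. Let $s(x)$ be its (multivalued) arclength coordinate and $\mathbf t(x)$ the unit tangent there. Fix a nonzero $\beta\in C_c^\infty([0,1))$ with $\beta\ge0$, and set
$$\kappa^j=c_j\,\beta\big(|x-\pi(x)|^2/(c_0h)^2\big).$$
In tubular coordinates one sees that $\kappa^j\mathbf t$ is divergence free and that $\int\kappa^j\mathbf t\cdot\nabla s=\int\kappa^j=c\,c_jh^2|\gamma_j|$, with a fixed $c>0$. By the Cauchy-Schwarz inequality,
$$\mathfrak q_{\kappa^j}\big(\nabla s/|\gamma_j|\big)\ge c\,c_jh^2/|\gamma_j|\ge c'c_jh^4.$$
The left side is proportional to $c_j$. We choose $c_j$ to make it equal to $h^4$, and then $c_j\le1/c'$.

Let $\fb\in\cD$, and let $P_1(x)$ be its line integral from $\pi(x)$ to $x$. The homotopy formula gives $\fb=\nabla P_1+(\fb(\pi)\cdot\mathbf t)\nabla s+O(h)$ on $T_j$. The middle term differs from $(\oint_{\gamma_j}\fb\cdot dx)\nabla s/|\gamma_j|$ by the gradient of a single valued function. Since $\mathfrak q_{\kappa^j}^{1/2}$ is a seminorm that vanishes on gradients, \eqref{circul} yields
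$$\mathfrak q_{\kappa^j}(\fb)^{1/2}=h^2\Big|\oint_{\gamma_j}\fb\cdot dx\Big|+O(h)\longrightarrow|(\fb,\mathbf V_j)|.$$

Set $\kappa_h=\sum_{n,j}\kappa^j(2^n\cdot)$. By additivity and scaling, $\mathfrak q_{\kappa_h}(\fb)\to(\cR\fb,\fb)$ for $\fb\in\cD$. Weak convergence follows by polarization and density. The last assertion of the lemma holds because the tubes do not interact, and each of them lies in a dilate of $\Sigma$. The proof is complete.
\end{proof}

\subsection{Insertion into the karstic geometry}
We regard $\cS$ as an operator on $\mathbf L^2(\R^3)$, by restriction to $\Omega$ and extension by zero. Its rescalings are $(\cS_n\fb)(y)=\big(\cS[\fb(2^n\cdot)]\big)(2^{-n}y)$.

\begin{proposition}\label{real}
There is a constant $K$ with the following property. For every compact set $\mathcal F\subset\mathbf L^2(\R^3)$ and every $\ve>0$, there exist $\kappa_*,\delta_*$ satisfying \eqref{kap}, and numbers $\varrho\ge1$ and $n_0$, such that $\|\cS\|\le K$ and
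\begin{equation}\label{close}
\|(\cS_n-\cR)\fb\|_{H^{-1}(\R^3)}+\|(\cS_n-\cR)\fb\|_{L^2(|y|>\varrho)}\le\ve
\end{equation}
for all $\kappa$ satisfying \eqref{adm}, all $n\ge n_0$ and all $\fb\in\mathcal F$.
\end{proposition}

\begin{proof}
Let $\chi_0\in C_c^\infty(B_{r_0};[0,1])$ equal one on $B_{r_0/2}$. We take
$$\kappa_*=\chi_0\kappa^\infty+1-\chi_0,\qquad\kappa^\infty=\kappa_h+\nu,\quad0<\nu<1,$$
and $\delta_*\le\nu/2$. Then $\kappa\le K_0+2$, and \eqref{Sbd} provides $K$. All the operators involved are uniformly bounded, so we may assume that $\mathcal F$ is finite.

By Lemma \ref{chan} and Rellich's theorem, we can choose $\varrho$ and then $h$ so that \eqref{close} holds with $\cR_{\kappa_h}$ in place of $\cS_n$ and $\ve/2$ in place of $\ve$. As $\nu\to0$, the forms $\mathfrak q_{\kappa_h+\nu}$ decrease to $\mathfrak q_{\kappa_h}$. Hence $\cR_{\kappa_h+\nu}\to\cR_{\kappa_h}$ strongly, and we fix a small $\nu$.

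Next we show that, for $\kappa=\kappa_*$, $\cS_n\to\cR_{\kappa^\infty}$ strongly as $n\to\infty$. Any $\fb\in\mathbf L^2$ can be written as $\vb/\kappa^\infty+\nabla P$, where $\vb=\cR_{\kappa^\infty}\fb$ is divergence free. By density it suffices to consider smooth and compactly supported $\vb$ and $P$. In that case $\cS_n\fb=\vb$ as soon as their supports lie in $2^nB_{r_0/2}$. This determines $n_0$. Finally, we choose $\delta_*$ by \eqref{Sbd}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We shall choose a large $R$, then a small $\ve_1$, and then $\kappa_*,\delta_*$ from Proposition \ref{real}. Let $\chi\in C_c^\infty(B_{r_0};[0,1])$ equal one near $0$, and let $M>0$. Consider the data
\begin{equation}\label{data}
\vp_0=\chi\,\Phi(\cdot/L_0)+w_0,\qquad w_0\in H^3_N,\quad\|w_0\|_{H^3}<M,
\end{equation}
where $L_0$ is chosen last. In this section $C$ and $c$ depend only on $\Phi$, $\cR$, the geometry and the constants of the system. The constants $C_*$ may also depend on $R,\ve_1,\kappa_*,\chi,M$ and $\ub_0$. We write $o(1)$ for quantities bounded by $C_*L_0^{1/2}$.

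\medskip
\textbf{Step 1. A comparison function.}
Let $(\ub,\vp)$ be the regular solution on its maximal interval $[0,T)$. We extend $\nabla\vp$ and $\fb[\vp]$ by zero outside $\Omega$, so that $\cN[\vp]$ is defined. Let $\zeta(\cdot,t)$ be the indicator function of the ball $\{|x|(1+\|\nabla\vp(t)\|_\infty)\le R\}$, and let $\psi$ solve \eqref{model} with
$$g=\zeta\,(\cN[\psi]-\cN[\vp]).$$
By \eqref{Rloc}, $|\cR\fb|\le C|x|^{-1/2}\|\fb\|_{L^6}$. Thus $\zeta\cN[\vp]$ is bounded in $\cH$ on compact subintervals of $[0,T)$. By \eqref{ker} and the contraction principle, $\psi$ exists and is continuous in $X$ as long as $t<T$ and $\|\psi\|_X$ stays bounded. Its source is also locally bounded in time with values in $L^2$, so $w:=\vp-\chi\psi$ is continuous in $H^3_N$.

We define $L(t)$ by $\lambda(\psi(L\,\cdot,t))=\lambda(\Phi)$ and $L(0)=L_0$. While \eqref{mod} holds, the derivative of the left side in $L$ is $L^{-1}(1+\lambda(\Lambda e))>0$, so $L$ is well defined and locally Lipschitz. Let $[0,t_*)\subset[0,T)$ be the largest such interval on which $\psi$ and $L$ exist, \eqref{mod} holds, and
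\begin{equation}\label{boot}
L\le2L_0,\qquad[w]:=L^{1/2}\|Aw\|+L^{3/2}\|A^{3/2}w\|\le\ve_1.
\end{equation}
For small $L_0$ we have $t_*>0$.

Given $t<t_*$, choose $n$ with $2^{-n}\le L(t)<2^{1-n}$. A hat denotes composition with $x=2^{-n}y$. Then $\|\hat\psi\|_X\le C$. By \eqref{ell} and the Sobolev and Agmon inequalities on $\Omega$,
\begin{equation}\label{what}
\|\nabla\hat w\|_{L^6\cap L^\infty}+\|\nabla^2\hat w\|_{L^2\cap L^6}+\|\nabla^3\hat w\|\le C\ve_1\qquad\text{on }2^n\Omega.
\end{equation}
Since $\nabla\Phi(0)\ne0$ and $\eta,\ve_1$ are small, $|\nabla\vp(0,t)|\ge c/L$. Thus $\hat\zeta$ is supported in $|y|\le CR$. For small $L_0$ we have $\hat\vp=\hat\psi+\hat w$ on any fixed ball, so \eqref{Rloc} and \eqref{what} give
$$L^4|g(Ly,t)|\le C_R\,\ve_1|y|^{-1/2}\mathbf 1_{|y|\le CR}.$$
If $\ve_1$ is small in terms of $R$, then \eqref{gsmall} holds. Proposition \ref{trap} shows that on $[0,t_*)$ we have $\|e\|_X\le\eta/2$ and \eqref{LL}. In particular $L\le\sqrt2L_0$ and $t_*\le4L_0^4$. It remains to improve the bound on $[w]$.

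\medskip
\textbf{Step 2. Bounds for $\psi$ and $\vp$.}
The source $g-\cN[\psi]$ has $L^2$ norm at most $CL^{-5/2}$. Duhamel's formula and \eqref{LL} give
\begin{equation}\label{psi}
\|\nabla^3\psi(t)\|\le CL(t)^{-3/2},\qquad\|\psi(t')-\psi(t)\|\le CL(t)^{3/2}\quad(t\le t'<t_*).
\end{equation}
The second bound with $t=0$, together with $|\nabla\psi|\le C/|x|$, shows that $|\psi|\le C_*$ on $\operatorname{supp}\nabla\chi$. It follows that
$$\|\nabla(\hat\chi\hat\psi-\hat\psi)\|_{L^6\cap L^\infty}+\|\nabla^2(\hat\chi\hat\psi-\hat\psi)\|_{L^3}=o(1).$$
Combining this with \eqref{what}, we get for small $L_0$
\begin{equation}\label{phat}
\|\nabla\hat\vp\|_{L^6\cap L^\infty}+\|\nabla^2\hat\vp\|_{L^3}+\|\fb[\hat\vp]\|\le C,\qquad\|\vp\|_{H^3}\le C_*L^{-3/2},
\end{equation}
where the last bound uses the conservation of the mean of $\vp$. With the derivatives of $\hat w$ extended by zero, we also have
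$$\fb[\hat\vp]=\fb[\hat\psi]-\Delta\hat\psi\nabla\hat w-\Delta\hat w\nabla\hat\psi-\Delta\hat w\nabla\hat w+o(1)\quad\text{in }\mathbf L^2(\R^3).$$
Hence $\|\fb[\hat\vp]-\fb[\hat\psi]\|\le C\ve_1+o(1)$. Outside a ball $B_{R_1}$, the first three terms have $L^2$ norm at most $CR_1^{-1/2}$, and the fourth at most $C\ve_1^2$. Taking $R_1=\ve_1^{-4}$, we obtain
\begin{equation}\label{split}
\fb[\hat\vp]=\fb_1+\fb_2,\qquad\fb_1=\mathbf 1_{B_{R_1}}\fb[\hat\vp],\qquad\|\fb_2\|\le C\ve_1^2+o(1).
\end{equation}
By \eqref{what} and \eqref{psi}, $\|\fb_1\|_{H^1(B_{R_1})}\le C$. Thus $\fb_1$ lies in a compact set $\mathcal F\subset\mathbf L^2(\R^3)$ that is determined by $\ve_1$ and does not depend on $\kappa$ or on the data. We take $\kappa_*,\delta_*$ from Proposition \ref{real} for this $\mathcal F$ and $\ve=\ve_1^4$.

\medskip
\textbf{Step 3. Estimate of $w$.}
Since $\chi g=g$, we have $\partial_tw+A^2w=I_1+I_2+I_3$ in $\Omega$, where
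\begin{align*}
I_1&=(\cR-\cS)\fb[\vp]\cdot\nabla\vp,\qquad I_2=(1-\zeta)(\cN[\psi]-\cN[\vp]),\\
I_3&=(\cS\fb[\vp]-\ub)\cdot\nabla\vp+\Delta(\vp^3-\vp)-(1-\chi)\cN[\psi]-[\Delta^2,\chi]\psi.
\end{align*}

In the original variables, \eqref{phat} gives $\|\fb[\vp]\|\le CL^{-3/2}$, $\|\nabla\vp\|_\infty+\|\Delta\vp\|\le CL^{-1}$ and $\|\vp\|_\infty+\|\nabla\vp\|_{L^6}\le C_*L^{-1/2}$. By \eqref{LL}, $\int_0^tL^{-3}ds\le CL_0$, so \eqref{uS} yields $\|\ub-\cS\fb[\vp]\|\le C_*$. Using also \eqref{psi} for the commutator, we obtain
$$L^{5/2}\|I_3\|\le C_*L^{1/2}=o(1).$$

The function $1-\hat\zeta$ is supported in $|y|\ge cR$. On this set $|\nabla\hat\vp|\le C(R^{-1}+\ve_1)+o(1)$, and $\cR\fb[\hat\psi]$ has $L^2$ norm at most $C/R$ by \eqref{Rloc}. Writing
$$\cN[\hat\psi]-\cN[\hat\vp]=\cR(\fb[\hat\psi]-\fb[\hat\vp])\cdot\nabla\hat\vp+\cR\fb[\hat\psi]\cdot(\nabla\hat\psi-\nabla\hat\vp),$$
we find
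$$L^{5/2}\|I_2\|\le C(R^{-1}+\ve_1)\ve_1+o(1).$$

After rescaling, $I_1$ becomes $(\cR-\cS_n)(\fb_1+\fb_2)\cdot\nabla\hat\vp$. By \eqref{split}, the part containing $\fb_2$ has $L^2$ norm at most $C\ve_1^2+o(1)$. The part containing $\fb_1$ is bounded by $C$ in $L^2$. Let $\chi_\varrho$ be a standard cutoff between $B_\varrho$ and $B_{2\varrho}$. For $\phi\in H^1(2^n\Omega)$ and small $L_0$, \eqref{close} and \eqref{phat} give
$$\Big|\int\phi\,(\cR-\cS_n)\fb_1\cdot\nabla\hat\vp\,dy\Big|\le\ve_1^4\big(\|\chi_\varrho\phi\nabla\hat\vp\|_{H^1(\R^3)}+\|\phi\nabla\hat\vp\|\big)\le C\ve_1^4\|\phi\|_{H^1}.$$
We interpolate between these two bounds by the spectral theorem. Altogether,
$$\big\|(1+L^2A)^{-1/4}(I_1+I_2+I_3)\big\|\le\ve_2L^{-5/2},\qquad\ve_2=C(R^{-1}+\ve_1)\ve_1+o(1).$$

For $\tau\le4L(s)^4$ and $k\in\{0,2,3\}$ one has
\begin{equation}\label{semi}
\big\|A^{k/2}(1+L(s)^2A)^{1/4}\exp(-\tau A^2)\big\|\le CL(s)^{1/2}\tau^{-k/4-1/8}.
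\end{equation}
Duhamel's formula and \eqref{LL} therefore give, for $k=2,3$,
$$\|A^{k/2}w(t)\|\le CM+C\ve_2\int_0^\infty\frac{\tau^{-k/4-1/8}\,d\tau}{(L(t)^4+\tau)^{1/2}}\le CM+C\ve_2L(t)^{3/2-k}.$$
Thus $[w]\le C(R^{-1}+\ve_1)\ve_1+o(1)$. Choosing $R$ large, then $\ve_1$ small, and finally $L_0$ small, we obtain $[w]\le\ve_1/2$ and $\ve_2\le\ve_1$.

\medskip
\textbf{Step 4. Conclusion.}
Suppose that $t_*<T$. Then $\nabla\vp$ is bounded on $[0,t_*]$, so $L$ is bounded below and Lipschitz on $[0,t_*)$, and $\psi$ is bounded in $X$. All the bootstrap inequalities have been improved, so they persist beyond $t_*$, a contradiction. Hence $T=t_*\le4L_0^4$, which is less than $T_0$ for small $L_0$.

Since $\|\vp\|_{H^3}$ is unbounded, \eqref{phat} gives $\inf L=0$. Then \eqref{LL} shows that $L(t)\to0$ and $L(t)^4\asymp T-t$. We have proved $\|\nabla\vp\|_\infty\asymp1/L$ and the upper bounds in \eqref{rates}. The lower bound for the $H^3$ norm follows from $\|\nabla\vp\|_\infty^2\le C\|\nabla\vp\|_{L^6}\|\vp\|_{H^3}$ and $\|\nabla\vp\|_{L^6}\le CL^{-1/2}$.

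For $t\le t'<T$, Duhamel's formula and \eqref{semi} with $k=0$ give
$$\|w(t')-w(t)\|\le(t'-t)^{1/2}\|Aw(t)\|+C\ve_2(t'-t)^{3/8}\le C\ve_1L(t)^{3/2}.$$
Together with \eqref{psi}, this shows that $\vp(t)$ converges in $L^2(\Omega)$ as $t\uparrow T$. Put $r=L(t)$, which takes all small positive values. On $B_r$,
$$\vp(t')-\Phi(\cdot/L(t'))=e(\cdot/L(t'),t')+w(t)+\big(w(t')-w(t)\big).$$
The gradients of the first two terms on the right are bounded by $\eta/|x|$ and $C\ve_1/r$. We apply Poincar\'e's inequality and let $t'\uparrow T$ to get
$$\inf_{c\in\R}\|\vp(T)-\Phi_\infty-c\|_{L^2(B_r)}\le(C_0\eta+C\ve_1)r^{3/2},$$
with an absolute $C_0$. As $\Phi_\infty$ is nonconstant and homogeneous of degree zero, \eqref{disc} follows for small $\eta$ and $\ve_1$.

Finally, let $\mathcal O$ be the set of all data \eqref{data}, for all $\chi$ and $M$ and all sufficiently small $L_0$ (depending on $\chi,M,\ub_0,T_0$). It is a union of open balls of $H^3_N$. For a fixed cutoff $\chi$ and small $r$, we have $\|\chi(\cdot/r)\Phi(\cdot/L_0)\|_{H^1}\le C_\chi r^{1/2}$ uniformly in $L_0$. Since $H^3_N$ is dense in $H^1(\Omega)$, so is $\mathcal O$.

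The proof of Theorem \ref{main} is complete.

\end{document}
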